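\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Microcanonical Smoluchowski--Poisson system]
{Critical energy and gravothermal catastrophe in the microcanonical Smoluchowski--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44, 35B51, 35K55, 35Q85.}
\keywords{Smoluchowski--Poisson system; Antonov energy; gravothermal catastrophe; finite-time blow-up; comparison principle}

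\begin{abstract}
We study radial solutions of the energy-conserving model of self-gravitating particles
\begin{align}\tag{$\star$}
\begin{cases}
u_t=\nabla\cdot(\theta(t)\nabla u+u\nabla\phi),\qquad \Delta\phi=u,\\
\kappa\,\theta(t)\int_\Omega u+\frac12\int_\Omega u\phi=E
\end{cases}
\end{align}
in a ball $\Omega\subset\mathbb R^n$ $(n\ge3)$ with no-flux boundary condition, for any $\kappa>0$. We show that
\begin{itemize}
\item if $E$ lies below Antonov's critical energy, then every solution blows up at a finite time $T$, and this threshold is sharp;
\item no Dirac mass forms at time $T$, and the temperature $\theta$ is at most of order
$(T-t)^{-\frac{n-2}n}\big(\ln\ln\frac1{T-t}\big)^{-\frac{n+2}n}$;
\item for radially nonincreasing data the temperature has a finite limit at time $T$;
\item for every mass and energy there is an open and $L^1$-dense set of radial data for which the temperature diverges at exactly the above rate, with an explicit constant.
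\end{itemize}
Thus the saturation of the temperature seen in simulations holds for all monotone data and fails in general.
\end{abstract}
\maketitle

\section{Introduction}

An isolated self-gravitating gas in a spherical container has no radial equilibrium below a critical energy. This was found by Antonov \cite{An} and by Lynden-Bell and Wood \cite{LW}. The gas is then expected to undergo a \emph{gravothermal catastrophe}, in which a core of small mass contracts while temperature and entropy grow without bound. This paper concerns a dynamical model for this process that goes back to Chavanis, Sommeria and Robert \cite{CSR}, namely
\begin{align}\label{sys}
\begin{cases}
u_t=\nabla\cdot(\theta(t)\nabla u+u\nabla\phi), & x\in\Omega,\ t>0,\\
\phi(x,t)=-\frac1{(n-2)\omega_n}\int_\Omega|x-x'|^{2-n}u(x',t)\,dx', & x\in\Omega,\ t\ge0,\\
\kappa M\theta(t)+\frac12\int_\Omega u\phi\,dx=E, & t\ge0,\\
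(\theta\nabla u+u\nabla\phi)\cdot\nu=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x), & x\in\Omega.
\end{cases}
\end{align}
Here $\Omega=B_1(0)\subset\mathbb R^n$ with $n\ge3$, and $\omega_n=|\partial B_1|$. The unknowns are the density $u$, its potential $\phi$ and the uniform temperature $\theta$. The mass $M=\int_\Omega u$ and the energy $E$ are fixed, and $\kappa>0$ is the specific heat, with physical value $n/2$. The entropy $\kappa M\ln\theta-\int_\Omega u\ln u$ is nondecreasing. Other radii are covered by scaling. For radial solutions, imposing $\phi=0$ on $\partial\Omega$ instead only shifts $E$ by a constant.

Several authors have analyzed \eqref{sys}. The Cauchy problem was treated by Rosier \cite{Ro}. For $n=3$, van Duijn, Guerra and Peletier \cite{DGP} used a comparison principle for the accumulated mass to give sufficient conditions for global existence and for blow-up of radial solutions. Global and exploding solutions were also obtained by Biler and Nadzieja \cite{BN}. The nature of the collapse has been studied formally and numerically, with conflicting outcomes:
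\begin{itemize}
\item Chavanis, Rosier and Sire \cite{CRS} observed finite-time collapse below the Antonov energy. They proposed a profile close to $|x|^{-2.21}$, with diverging temperature and entropy.
\item Later simulations by Sire and Chavanis \cite{SC}, and by Guerra, Peletier and Williams as reported there, indicated that the temperature saturates and that the profile $|x|^{-2}$ ultimately prevails.
\end{itemize}
To our knowledge, two basic questions have remained open. Does every solution below the Antonov energy blow up in finite time? Can the temperature diverge at the blow-up time?

If $\theta$ is held constant and the energy constraint is dropped, \eqref{sys} becomes the parabolic-elliptic Keller--Segel system \cite{JL,Na}, which is much better understood. For $n\ge3$,
\begin{itemize}
\item radially nonincreasing blow-up solutions satisfy $u\le C|x|^{-2}$ (Souplet and Winkler \cite{SW});
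\item there are solutions in which a thin shell collapses into a Dirac mass \cite{HMV,BCKSV}, and this behavior is radially stable (Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN}).
\end{itemize}
These results do not transfer to \eqref{sys}, where concentration raises the diffusivity.

\medskip
\noindent\textbf{Main results.} Fix $n\ge3$, $\kappa>0$, $M>0$ and $E\in\mathbb R$. We call $u_0$ \emph{admissible} if
\begin{align}\label{data}
u_0\in C^0(\overline\Omega)\text{ is radial and nonnegative},\qquad \int_\Omega u_0=M,\qquad \theta(0)>0,
\end{align}
where $\theta(0)$ is computed from the third line of \eqref{sys}. Let $T\in(0,\infty]$ be the maximal existence time. The \emph{Antonov energy} $E_c=E_c(n,\kappa,M)$ is the infimum of the energies of all radial classical equilibria with mass $M$ and positive temperature. For $n=3$ and $\kappa=\frac32$, its numerical value is $E_c\approx-0.335\,M^2/(4\pi)$ \cite{LW}.

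\begin{thm}\label{T1}
The number $E_c$ is finite. If $E<E_c$, then for every admissible $u_0$ we have $T<\infty$ and $\|u(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$ as $t\nearrow T$. If $E>E_c$, then \eqref{sys} has a stationary, hence global, solution.
\end{thm}

The second theorem limits the strength of any radial collapse.

\begin{thm}\label{T2}
Let $u_0$ be admissible. If $T=\infty$, then $\theta$ is bounded. If $T<\infty$, then there is $C>0$ such that, for all sufficiently small $r>0$ and $T-t>0$,
\begin{align}
\int_{B_r(0)}u(x,t)\,dx&\le C\Big(\ln\ln\frac1{r+T-t}\Big)^{-1},\label{massbound}\\
\theta(t)&\le C\,(T-t)^{-\frac{n-2}n}\Big(\ln\ln\frac1{T-t}\Big)^{-\frac{n+2}n}.\label{tempbound}
\end{align}
\end{thm}

The last two theorems answer the question about the temperature.

\begin{thm}\label{T3}
Let $u_0$ be admissible and nonincreasing in $|x|$, and let $T<\infty$. Then the temperature and the entropy have finite limits as $t\nearrow T$, and $u(x,t)\le C|x|^{-2}$ for some $C>0$.
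\end{thm}

\begin{thm}\label{T4}
Let $b_n:=\frac12(n+2-4^{1/n}n)>0$. There is a nonempty set $\mathcal O$ of admissible data, which within the admissible data is open in $C^0(\overline\Omega)$ and dense in $L^1(\Omega)$, with the following property. If $u_0\in\mathcal O$, then $T<\infty$, and as $t\nearrow T$ the entropy tends to $+\infty$ and
\begin{align}\label{law}
\theta(t)\sim\frac{(2/n)^{\frac{n-2}n}\,b_n^{\frac{n+2}n}}{2(n-2)}\Big(\frac{\kappa M}{\omega_n}\Big)^{\frac2n}
(T-t)^{-\frac{n-2}n}\Big(\ln\ln\frac1{T-t}\Big)^{-\frac{n+2}n}.
\end{align}
Moreover, there is $R(t)\to0$ such that for each $\eta\in(0,1)$,
\begin{align}\label{shell}
\int_{\{||x|-R(t)|<\eta R(t)\}}u(x,t)\,dx\ \sim\ \frac{2\omega_nR(t)^n}{n(T-t)}\ \sim\ \frac{b_n\kappa M}{\ln\ln\frac1{T-t}}.
\end{align}
\end{thm}

Here $f\sim g$ means $f/g\to1$. In particular, \eqref{massbound} and \eqref{tempbound} are optimal.

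\begin{rem}
The mechanism behind Theorem~\ref{T4} is as follows. A collapsing shell of mass $\mu$ heats the gas so strongly that the ratio of diffusion to attraction stays of order $\mu$ at all scales. Particles escape from the shell over a potential barrier, at a rate $e^{-c/\mu}$ per unit of $|\ln(T-t)|$. Hence the shell loses all of its mass, but so slowly that its potential energy still diverges.
\end{rem}

\begin{rem}
Deducing blow-up from a superlinear lower bound for the dissipation, as we do for Theorem~\ref{T1}, is a strategy used by Winkler \cite{Wi} for the fully parabolic Keller--Segel system. Lemma~\ref{L:SW} adapts the argument of \cite{SW}, which builds on \cite{FM}, to a possibly unbounded diffusivity. We make no claim about nonradial solutions.
\end{rem}

Section~\ref{S2} contains the local theory and the comparison principle. Theorem~\ref{T1} is derived from an entropy production estimate in Section~\ref{S3}. In Section~\ref{S4} we construct supersolutions for the accumulated mass and obtain Theorem~\ref{T2}. Monotone data are treated in Section~\ref{S5}, and the collapsing shells in Section~\ref{S6}.

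\section{Local existence and comparison}\label{S2}

\begin{prop}\label{local}
For each admissible $u_0$, problem \eqref{sys} has a unique maximal solution $u\in C^0(\overline\Omega\times[0,T))\cap C^\infty(\overline\Omega\times(0,T))$ with $\theta>0$. It is radial, has mass $M$, and is positive in $\overline\Omega\times(0,T)$. If $T<\infty$, then $\|u(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$ as $t\nearrow T$.
\end{prop}

\begin{proof}
This is standard (cf.\ \cite{Ro,DGP,BN}). In the time variable $\int_0^t\theta$ the equation reads $\partial u=\Delta u+\nabla\cdot F[u]$ with $F[u]=u\nabla\phi/\theta$. The map $F$ is locally Lipschitz in $C^0(\overline\Omega)$ on the set where $\theta>0$. A contraction argument with the Neumann heat kernel gives a solution, on an interval depending only on an upper bound for $\|u_0\|_{L^\infty}$ and a lower bound for $\theta(0)$. Linear parabolic theory gives smoothness and positivity. Lemma~\ref{L:ent} below bounds $\theta$ away from zero, which yields the last assertion.
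\end{proof}

We use the accumulated mass, as in \cite{JL,DGP}. Put
\[
\gamma:=1-\frac2n\in\Big[\frac13,1\Big),\quad m:=\frac M{\omega_n},\quad L:=\frac1n,\quad s:=\frac{r^n}n,\quad \vt:=n^{1+\gamma}\theta,
\]
where $r=|x|$. Let $U(s,t):=\int_0^r\rho^{n-1}u(\rho,t)\,d\rho$ for $s\in[0,L]$, and $U:=m$ for $s>L$. We also regard $u$ as a function of $s$, so that $U_s=u$. Since $\phi_r=r^{1-n}U$ and $\int_\Omega u\phi=-\int_{\mathbb R^n}|\nabla\phi|^2$, system \eqref{sys} becomes
\begin{gather}
U_t=\vt s^{1+\gamma}U_{ss}+UU_s\quad(0<s<L),\qquad U(0,t)=0,\quad U(L,t)=m,\label{U}\\
\vt=e_0+\frac1{2\kappa m}\int_0^\infty U^2s^{-1-\gamma}ds,\qquad e_0:=\frac{n^{1+\gamma}E}{\kappa M}.\label{en}
\end{gather}
Up to an affine change, the entropy is $\cS:=\kappa m\ln\vt-\int_0^Lu\ln u\,ds$.

\begin{lem}\label{L:ent}
On $(0,T)$ we have
\begin{align}\label{ent}
\cS'=\cD:=\int_0^L\frac{U_t^2}{\vt s^{1+\gamma}u}\,ds\qquad\text{and}\qquad \vt\ge e^{(\cS-1)/(\kappa m)}.
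\end{align}
In particular $\inf\vt>0$, and there is $K>0$ such that
\begin{align}\label{K}
U(s,t)^2\le K\vt(t)s^\gamma,\qquad s\ge0,\ t\in[0,T).
\end{align}
\end{lem}

\begin{proof}
We have $-\frac d{dt}\int u\ln u=\int U_tu_s/u$, and $\kappa m\vt'=\int UU_ts^{-1-\gamma}$ by \eqref{en}. With \eqref{U} this gives $\cS'=\cD$. The inequality in \eqref{ent} follows from $u\ln u\ge-1$. As $U$ is nondecreasing in $s$, \eqref{en} implies $U^2s^{-\gamma}\le2\gamma\kappa m(\vt-e_0)$, and \eqref{K} follows because $\inf\vt>0$.
\end{proof}

In the next lemma, $\vt$ and the drift $U$ are treated as given coefficients.

\begin{lem}\label{L:comp}
Let $\Sigma=\{(s,t):t_0\le t\le t_1,\ s_0(t)\le s\le L\}$, where $0\le t_0<t_1<T$ and $s_0$ is continuous with values in $[0,L)$. Let $Z\in C^{2,1}(\Sigma)$ satisfy $Z\ge U$ on the parabolic boundary of $\Sigma$. Assume that for some $C\ge0$,
\[
Z_t-\vt s^{1+\gamma}Z_{ss}-UZ_s\ge-C(U-Z)\quad\text{wherever }U>Z.
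\]
Then $U\le Z$ in $\Sigma$. In particular, if $U(s,t_0)\le a+ps$ on $[0,L]$ with $a,p\ge0$, then
\begin{align}\label{aff}
U(s,t)\le\frac{a+ps}{1-p(t-t_0)}\qquad\text{for }t\in[t_0,T)\text{ with }p(t-t_0)<1.
\end{align}
\end{lem}

\begin{proof}
At a positive maximum of $e^{-(C+1)t}(U-Z)$ we would have $(C+1)(U-Z)\le(U-Z)_t\le C(U-Z)$, which is impossible. The right side of \eqref{aff} satisfies $Z_{ss}=0$ and $Z_t=ZZ_s$.
\end{proof}

\section{Finite-time blow-up. Proof of Theorem \ref{T1}}\label{S3}

\subsection{Equilibria}
We recall the classical phase plane analysis of isothermal spheres (see \cite{Ch}) in the form that we need.

\begin{lem}\label{L:eq}
The energies of the radial classical equilibria of mass $M$ form an interval that is bounded below and unbounded above. Moreover, suppose that $\vt>0$ and $U\in C^2((0,L])$ form a stationary solution of \eqref{U}--\eqref{en} with $U_s>0$ and $0\le U\le Cs^\gamma$. Then $E\ge E_c$.
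\end{lem}

\begin{proof}
For a stationary solution let $\xi=U/(\vt s^\gamma)$ and $\zeta=s^{1-\gamma}U_s/\vt$. Then
\[
s\xi_s=\zeta-\gamma\xi,\qquad s\zeta_s=\zeta(1-\gamma-\xi).
\]
The only rest point with $\zeta>0$ is $(\xi_*,\zeta_*)=(1-\gamma,\gamma(1-\gamma))$. The function $H=\frac12(\xi-\xi_*)^2+\zeta-\zeta_*-\zeta_*\ln(\zeta/\zeta_*)\ge0$ is proper on $\{\zeta>0\}$, and $sH_s=-\gamma(\xi-\xi_*)^2$.

Classical equilibria are rescalings of the regular solution of Emden's equation $\Delta\psi=e^{-\psi}$. Hence they come from a single orbit $(\xi_0,\zeta_0)$, and $s^{\gamma-1}\xi_0(s)$ has a positive limit at $s=0$. Those of mass $M$ are
\[
U_A(s)=m\Big(\frac sL\Big)^\gamma\frac{\xi_0(As)}{\xi_0(AL)},\qquad \vt_A=\frac m{L^\gamma\xi_0(AL)},\qquad A>0.
\]
Their energy is continuous in $A$. It tends to $+\infty$ as $A\to0$, because $\vt_A\to\infty$ and $U_A\le Cs$. By LaSalle's principle, $\xi_0(s)\to\xi_*$ as $s\to\infty$. So as $A\to\infty$ the energy tends, by dominated convergence, to the finite energy of the singular state $\xi\equiv\xi_*$. This proves the first claim, and shows that the singular state has energy at least $E_c$.

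Now let $U$ be as in the second claim. It is concave, so $\zeta\le\xi\le C$. If $H$ is bounded as $s\to0$, then the orbit tends to the rest point as $s\to0$. Hence $H\equiv0$, and $U$ is the singular state. Otherwise $\zeta\to0$ as $s\to0$, and then also $\xi=s^{-\gamma}\int_0^s\zeta\sigma^{\gamma-1}d\sigma\to0$. It follows that $\zeta$ and $\xi$ are $O(s^{(1-\gamma)/2})$. Since $s(\ln U_s)_s=-\xi$, the density $U_s$ has a finite positive limit at $0$, and $U$ is a classical equilibrium.
\end{proof}

\subsection{Entropy production at high temperature}

\begin{lem}\label{L:D}
Let $t\in(0,T)$, $\Psi(s):=\vt^{-1}\int_s^\infty U\sigma^{-1-\gamma}d\sigma$ and $f:=(ue^{-\Psi})^{1/2}$. Then
\begin{align}
U&\le8\vt s^\gamma+(16\vt\cD s^{1+\gamma})^{1/3}&&\text{for }s>0,\label{D1}\\
|f(s)-f(s')|^2&\le\frac{\cD}{\vt s^\gamma}&&\text{for }0<s\le s'\le L,\label{D2}\\
f(s)^2&\le\frac{4m}L+\frac{2\cD}{\vt s^\gamma}&&\text{for }0<s\le L/2.\label{D3}
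\end{align}
\end{lem}

\begin{proof}
Integrating \eqref{U} over $(0,s)$ and using the Cauchy--Schwarz inequality, we get
\[
\tfrac12U^2+\vt s^{1+\gamma}u=(1+\gamma)\vt\int_0^s\sigma^\gamma u\,d\sigma+\int_0^sU_t\,d\sigma
\le2\vt s^\gamma U+(\vt\cD s^{1+\gamma}U)^{1/2}.
\]
One of the last two terms is at least $U^2/4$. This gives \eqref{D1} for $s\le L$, and hence for all $s$. Next, $2f_s/f=U_t/(\vt s^{1+\gamma}u)$ and $\Psi\ge0$, so $\cD\ge4\vt\int_0^Ls^{1+\gamma}f_s^2$. Since $4\gamma>1$, this implies \eqref{D2}. Finally, $f^2\le u\le2m/L$ at some point of $[L/2,L]$, which yields \eqref{D3}.
\end{proof}

\begin{lem}\label{L:prod}
There are $\vt_*,c>0$ such that $\cD(t)\ge c\,\vt(t)^{1/\gamma}$ whenever $\vt(t)\ge\vt_*$. If $T=\infty$, then $\int_0^\infty\cD\,dt<\infty$.
\end{lem}

\begin{proof}
If the first claim fails, there are times $t_j$ with $\ell_j:=\vt(t_j)^{-1/\gamma}\to0$ and $d_j:=\ell_j\cD(t_j)\to0$. Let $U_j(y):=U(\ell_jy,t_j)$. By \eqref{D1}, \eqref{D3} and $\Psi\le m/(\gamma\vt s^\gamma)$,
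\[
U_j\le\min\big\{m,\ 8y^\gamma+(16d_jy^{1+\gamma})^{1/3}\big\},\qquad
U_j'\le e^{m/(\gamma y^\gamma)}\Big(\frac{4m\ell_j}L+\frac{2d_j}{y^\gamma}\Big),
\]
the latter for $\ell_jy\le L/2$. Thus $U_j$ is uniformly small near $y=0$, and $U_j'\to0$ locally uniformly in $(0,\infty)$. Hence $U_j\to0$ pointwise. By \eqref{en} and dominated convergence,
\[
1=\frac{e_0}{\vt(t_j)}+\frac1{2\kappa m}\int_0^\infty U_j^2y^{-1-\gamma}dy\to0,
\]
which is absurd.

Suppose that $T=\infty$ and $\int_0^\infty\cD=\infty$. Then $\cS\to\infty$, and \eqref{ent} gives $\cS'\ge ce^{(\cS-1)/(\gamma\kappa m)}$ for large $t$. This inequality has no global solution.
\end{proof}

\noindent\emph{\textbf{Proof of Theorem \ref{T1}.}}
By Lemma~\ref{L:eq} and Proposition~\ref{local}, it suffices to show that $T=\infty$ implies $E\ge E_c$. By Lemma~\ref{L:prod} there are $t_j\to\infty$ with $\cD(t_j)\to0$, and $\vt(t_j)$ is bounded. By Helly's theorem, along a subsequence $\vt(t_j)\to\vt_\infty>0$ and $U(\cdot,t_j)\to U_\infty$ pointwise. Then $\Psi(\cdot,t_j)$ converges locally uniformly in $(0,L]$ to the corresponding function $\Psi_\infty$. By \eqref{D2} and \eqref{D3} we may assume that $f(\cdot,t_j)$ converges locally uniformly in $(0,L]$ to a constant $f_\infty$. Therefore
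\[
U_\infty'=f_\infty^2e^{\Psi_\infty},\qquad\text{so that}\qquad\vt_\infty s^{1+\gamma}U_\infty''+U_\infty U_\infty'=0.
\]
By \eqref{D1}, $U_\infty\le8\vt_\infty s^\gamma$. Together with $U_\infty(L)=m$ this shows $f_\infty>0$. Estimate \eqref{D1} also provides an integrable majorant in \eqref{en}, so the limit has energy $E$. Lemma~\ref{L:eq} gives $E\ge E_c$. \qed

\section{Bounds for mass and temperature. Proof of Theorem \ref{T2}}\label{S4}

\subsection{Small central mass controls the temperature}

\begin{lem}\label{L:temp}
There are $\mu_*,C>0$ with the following property. Let $0\le t_1<t_2\le T$ with $t_2<\infty$, and let $s_1\in(0,L/2]$. If $U(s_1,t)\le\mu\le\mu_*$ for all $t\in[t_1,t_2)$, then
\[
\vt(t_1)\le C\big(\mu^{2-\gamma}(t_2-t_1)^{-\gamma}+s_1^{-\gamma}\big).
\]
\end{lem}

\begin{proof}
Let $[t_0,t_0+d]\subset[t_1,t_2)$ and $\Theta:=\max_{[t_0,t_0+d]}\vt$. We start with a localized moment argument, in the spirit of \cite{Na}. For $\ell\in(0,L]$ put $\varphi=(1-s/\ell)_+^3$ and $I=\int\varphi u\,ds=\int|\varphi'|U\,ds$. A direct calculation shows that $(s^{1+\gamma}\varphi')'\ge-12\ell^{\gamma-1}\varphi$ and $\int_0^\ell\varphi'^2/\varphi''=3\ell/8$. Hence on $(t_0,t_0+d]$,
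\[
I'=\vt\int(s^{1+\gamma}\varphi')'u\,ds+\frac12\int\varphi''U^2ds\ge-12\Theta\ell^{\gamma-1}I+\frac4{3\ell}I^2.
\]
If $I(t_0)\ge36\Theta\ell^\gamma$, then $I'\ge I^2/\ell$ on this interval, which forces $I(t_0)\le\ell/d$. Since $I\ge U(\ell/2,\cdot)/8$, we obtain
\[
U(s,t_0)\le C(\Theta s^\gamma+s/d),\qquad s\le L/2.
\]
In \eqref{en} we use this bound and $U\le\mu$ for $s\le s_1$, and $U\le m$ for $s>s_1$. This gives
\begin{align*}
\vt(t_0)&\le C\int_0^\infty\big(\min\{\mu,\Theta s^\gamma\}^2+\min\{\mu,s/d\}^2\big)s^{-1-\gamma}ds+Cs_1^{-\gamma}\\
&\le C_1\big(\mu\Theta+\mu^{2-\gamma}d^{-\gamma}+s_1^{-\gamma}\big).
\end{align*}
For $t_3\in(t_1,t_2)$ let $N:=\max_{[t_1,t_3]}(t_3-t)^\gamma\vt(t)$. Let $t_0$ be a point where this maximum is attained, and let $d=(t_3-t_0)/2$. Then $\Theta\le Nd^{-\gamma}$, and so
\[
N\le C_1\big(2\mu N+2\mu^{2-\gamma}+(t_2-t_1)^\gamma s_1^{-\gamma}\big).
\]
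Take $\mu_*=1/(4C_1)$, absorb the first term, and let $t_3\nearrow t_2$.
\end{proof}

\subsection{Construction of supersolutions}
In this subsection $T<\infty$. For $\mu>0$ and $\tau_0\ge\max\{0,-\ln T\}$, we denote by $\cA(\mu,\tau_0)$ the statement
\[
U(s,t)\le\mu+e^{\tau_0}s\qquad\text{for all }s\ge0\text{ and }0<T-t\le e^{-\tau_0}.
\]
It remains true when $\mu$ or $\tau_0$ is increased. We first rule out a Dirac mass.

\begin{lem}\label{L:Dirac}
For every $\mu>0$ there is $\tau_0$ such that $\cA(\mu,\tau_0)$ holds.
\end{lem}

\begin{proof}
Suppose first that $\vt(t_j)$ is bounded for some $t_j\nearrow T$. By \eqref{K}, $U(s,t_j)\le\mu/2+ps$ with $p$ independent of $j$, and the claim follows from \eqref{aff}.

We may thus assume that $\vt(t)\to\infty$. Let $\mu_\infty\le m$ be the infimum of all $\mu$ for which the claim holds, and suppose that $\mu_\infty>0$. Set
\[
c:=\frac{\mu_\infty^2}{4Km},\qquad g(\sigma):=\frac{\mu_\infty}2\exp\Big(-\Big(3+\frac3c\Big)\int_1^\sigma x^{-7/6}dx\Big),\qquad\delta:=g(\infty)>0.
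\]
Choose $p\ge m/L$ such that $U\le\mu_\infty+\delta/4+ps$ for all $t$ near $T$. Among these times choose $t_0$ such that $pm(T-t_0)\le\delta/4$ and $\vt\ge\vt_0:=\vt(t_0)$ on $[t_0,T)$. Define $\ell_0$ by $\vt_0\ell_0^\gamma=cm$, and let
\[
Z:=\mu_\infty+\frac\delta4+ps+pm(t-t_0)-g(\sigma)(1-y)_+^3,\qquad\sigma:=1+\frac{m(t-t_0)}{\ell_0},\quad y:=\frac s{\ell_0\sigma^{5/4}}.
\]
We have $Z\ge\mu_\infty/2+ps$, and $U(\ell_0,t_0)\le\mu_\infty/2$ by \eqref{K}. Hence $Z\ge U$ for $t=t_0$, for $s=0$ and for $s=L$.

Since $Z$ is increasing and concave in $s$,
\[
Z_t-\vt s^{1+\gamma}Z_{ss}-UZ_s\ge Z_t-\vt_0s^{1+\gamma}Z_{ss}-mZ_s.
\]
The right side vanishes for $y\ge1$. For $y<1$, with $z:=y/(1-y)$, it equals $\frac m{\ell_0}g(1-y)^3$ times
\begin{align*}
&\Big(3+\frac3c\Big)\sigma^{-\frac76}-\frac{15z}{4\sigma}-3\sigma^{-\frac54}(1+z)+6c\,\sigma^{-\frac54(1-\gamma)}\frac{y^{1+\gamma}}{(1-y)^2}\\
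&\qquad\ge\frac3c\sigma^{-\frac76}-\frac{7z}\sigma+6c\,\sigma^{-\frac56}z^2\ \ge\ 0.
\end{align*}
Here we used $\gamma\ge\frac13$ and $7^2\le4\cdot3\cdot6$. Lemma~\ref{L:comp} gives $U\le Z$. As $g(1-y)_+^3\ge\delta(1-3s/\ell_0)$, it follows that $U\le\mu_\infty-\delta/2+(p+3\delta/\ell_0)s$ on $[t_0,T)$. This contradicts the definition of $\mu_\infty$.
\end{proof}

A second supersolution makes the loss of mass quantitative.

\begin{lem}\label{L:half}
There are $\mu_0,C>0$ such that for $\mu\le\mu_0$, the statement $\cA(\mu,\tau_0)$ implies $\cA(\mu/2,\tau_0+e^{C/\mu})$.
\end{lem}

\begin{proof}
Let $\tau=-\ln(T-t)$, $y=e^\tau s/\mu$ and $W=U/\mu$. By \eqref{U} and \eqref{K},
\begin{align}\label{W}
W_\tau=\eps y^{1+\gamma}W_{yy}+(W-y)W_y,\qquad\mu W^2\le K\eps y^\gamma,\qquad\eps:=\vt\mu^{\gamma-1}e^{-\gamma\tau}.
\end{align}
By assumption, $W\le1+e^{\tau_0-\tau}y$ for $\tau\ge\tau_0$. We apply Lemma~\ref{L:temp} with $s_1=\mu e^{-\tau_0}$, with $t_2=T$, and with $2\mu$ in place of $\mu$. For small $\mu_0$ we find
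\[
\eps\le C\big(\mu+\mu^{-1}e^{-\gamma(\tau-\tau_0)}\big)\le2C\mu\qquad\text{for }\tau\ge\tau_0+1/\mu.
\]
By \eqref{W} there is thus $y_0\in(0,1)$, independent of $\mu$ and $\tau_0$, such that $W(y_0,\tau)\le\frac18$ for these $\tau$. Put
\[
q:=\frac{\max\{1,128K/y_0\}}\mu,\quad\delta:=e^{-4q},\quad\tau_1:=\tau_0+4q+1,\quad\tau_2:=\tau_1+\frac7{8\delta}.
\]
We may assume that $q\ge16$ and $\mu\le m/2$. For $y\ge y_0$ and $\tau\in[\tau_1,\tau_2]$ let
\[
Z:=\frac98-\delta(\tau-\tau_1)+\delta y-\frac18e^{-qy}\ \ge\ \frac18+\delta y.
\]
In this region $W\le1+\delta y/2$. Hence $Z\ge W$ for $\tau=\tau_1$, and $Z\ge W$ for $y=y_0$ by the choice of $y_0$. At $s=L$ we have $W\ge2$, so $W\le2(W-1)\le\delta y\le Z$.

Where $W>Z$ we have $W>\frac18$, so that $\eps y^{1+\gamma}\ge\mu y_0/(64K)\ge2/q$ by \eqref{W}. At such points
\begin{align*}
Z_\tau-\eps y^{1+\gamma}Z_{yy}-(W-y)Z_y
&\ge-\delta+\frac q4e^{-qy}-\Big(1-\frac y2\Big)\Big(\delta+\frac q8e^{-qy}\Big)\\
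&\ge\frac q8e^{-qy}+\delta\Big(\frac y2-2\Big)\ge0,
\end{align*}
as one sees by separating $y\le4$ from $y>4$. Lemma~\ref{L:comp} yields $W\le Z$. At $\tau=\tau_2$ this gives $U\le\mu/4+\delta e^{\tau_2}s$, and \eqref{aff} then implies $\cA(\mu/2,\tau_2)$.
\end{proof}

\noindent\emph{\textbf{Proof of Theorem \ref{T2}.}}
Let $T<\infty$. By Lemmas~\ref{L:Dirac} and \ref{L:half}, $\cA(2^{-j}\mu_0,\exp(C2^j))$ holds for some $C$ and all $j\ge0$. Hence, with a new constant, $\cA(C/\ln\tau,\tau)$ holds for all large $\tau$. Taking $e^{-\tau}=h^{1/2}$ with $h>0$ small, we obtain
\[
U(h^{3/4},t)\le C\Big(\ln\ln\frac1h\Big)^{-1}\qquad\text{for }0<T-t\le h.
\]
The choice $h=r+T-t$ gives \eqref{massbound}. Lemma~\ref{L:temp} with $t_1=T-h$, $t_2=T$ and $s_1=h^{3/4}$ gives \eqref{tempbound}, because $2-\gamma=\frac{n+2}n$.

Let $T=\infty$. By \eqref{K} there is $p>0$ such that $U(s,t')\le\mu_*/4+ps$ whenever $\vt(t')\le\vt_*$. By Lemma~\ref{L:prod} the set $\{\vt>\vt_*\}$ has finite measure, so for large $t$ there is such a time $t'$ in $[t-\frac1{2p},t]$. Then \eqref{aff} shows that $U(s,t)\le\mu_*/2+2ps$ for all large $t$. Lemma~\ref{L:temp} with $t_2=t_1+1$ now bounds $\vt$. \qed

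\section{Bounded temperature. Proof of Theorem \ref{T3}}\label{S5}

The point of the next estimate is that it is linear in the temperature.

\begin{lem}\label{L:SW}
Let $u_0$ be admissible and nonincreasing, and fix $t_0\in(0,T)$. There is $C>0$ such that for every $t_1\in(t_0,T)$, with $\Theta:=\max_{[t_0,t_1]}\theta$,
\[
u\le C\Theta r^{-2}\quad\text{and}\quad U\le C\Theta s^\gamma\qquad\text{for }t\in[t_0,t_1].
\]
\end{lem}

\begin{proof}
The function $w:=r^{-n}U$ is smooth, radial and positive for $t>0$. It satisfies $u=nw+rw_r$ and
\[
w_t=\theta\Big(w_{rr}+\frac{n+1}rw_r\Big)+w(nw+rw_r),\qquad w(1,t)=m.
\]
The function $z:=rw_r=u-nw$ is continuous up to $t=0$, vanishes at $r=0$ and is initially nonpositive. Moreover
\[
z_t=\theta\Big(z_{rr}+\frac{n-1}rz_r-\frac{2n}{r^2}z\Big)+rwz_r+(2nw+z)z,
\]
and $\theta z_r+(n\theta+m)z=-nm^2$ at $r=1$. By the maximum principle $z\le0$, and the boundary condition gives $z(1,t)<0$ for $t>0$. The smooth function $g:=-z/r^2\ge0$ solves
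$g_t=\theta(g_{rr}+\frac{n+3}rg_r)+rwg_r+((2n+2)w+z)g$.
The strong maximum principle in dimension $n+4$ shows that $g>0$ on $[0,1]\times(0,T)$.

Let $P:=1/w$ and $G:=P_r/r=g/w^2>0$. Then
\begin{align}
P_t&=\theta\big(rG_r+(n+2)G\big)-n+\frac{r^2G(1-2\theta G)}P,\label{P}\\
G_t&=\theta\Big(G_{rr}+\frac{n+3}rG_r\Big)+\frac1r\Big(\frac{r^2G(1-2\theta G)}P\Big)_r.\label{G}
\end{align}
Put $\delta:=\min\{\frac12\min G(\cdot,t_0),\ ((n+2)\Theta+m)^{-1}\}$. We claim that $G>\delta$ on $[0,1]\times[t_0,t_1]$. If not, consider the first time at which $\min G=\delta$, and a point where this minimum is attained. At that time $P\ge P|_{r=0}+\delta r^2/2$. If the point lies in $[0,1)$, then \eqref{G} gives
\[
0\ge G_t\ge\delta(1-2\theta\delta)\frac{2P-\delta r^2}{P^2}>0.
\]
If it is $r=1$, then $P=1/m$ and $P_t=0$ there. So \eqref{P} gives $\theta G_r\ge n-((n+2)\theta+m)\delta>0$, which is impossible at a minimum. This proves the claim.

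Hence $u\le nw\le2n/(\delta r^2)$. Since $\Theta\ge\theta(t_0)$, we have $1/\delta\le C\Theta$.
\end{proof}

\noindent\emph{\textbf{Proof of Theorem \ref{T3}.}}
Let $\mu>0$. By Lemma~\ref{L:Dirac}, and because $u$ is bounded on compact time intervals, there is $s_\mu>0$ with $U(s_\mu,t)\le\mu$ for all $t<T$. Inserting this and Lemma~\ref{L:SW} into \eqref{en}, we get
\[
\Theta\le C\int_0^\infty\min\{\mu,\Theta s^\gamma\}^2s^{-1-\gamma}ds+C(1+s_\mu^{-\gamma})\le C'\mu\Theta+C(1+s_\mu^{-\gamma}),
\]
where $C$ and $C'$ are independent of $\mu$ and $t_1$. For $\mu=1/(2C')$ this shows that $\theta$ is bounded. Therefore $u\le Cr^{-2}$ and $U\le Cs^\gamma$. By \eqref{ent}, the nondecreasing function $\cS$ is bounded above, so it converges. For $\varphi\in C_c^\infty((0,L))$, equation \eqref{U} shows that $\frac d{dt}\int\varphi U\,ds$ is bounded. Thus the monotone functions $U(\cdot,t)$ converge almost everywhere as $t\nearrow T$. By dominated convergence in \eqref{en}, $\theta$ converges. \qed

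\section{Gravothermal catastrophe. Proof of Theorem \ref{T4}}\label{S6}

\subsection{Shell variables}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,3]$ and $\chi=0$ on $[4,\infty)$. For a density $u$ and $X\in(0,L/5)$, let $y:=s/X$ and
\begin{gather*}
\mu:=\int\chi(y)u\,ds,\qquad v:=\frac{Xu}\mu,\qquad V:=\frac U\mu,\qquad\beta:=\frac{\gamma\kappa m}\mu,\\
\sigma:=\int(y-1)^2\chi v\,dy,\qquad h:=\sup_{3\le y\le L/X}v.
\end{gather*}
Thus $V_y=v$ and $\int\chi v\,dy=1$. We say that $X$ is \emph{centered} if $\int(y-1)\chi v\,dy=0$. In that case
\begin{align}\label{IFT}
\partial_X\int(y-1)\chi(y)u\,ds=-\frac\mu X\,(1+O(h)).
\end{align}
In this section, constants without a subscript depend only on $n,\kappa,M,E$ and $\chi$. The number $\beta_\star$ is large in terms of these quantities.

Let $\mathcal O$ be the set of admissible $u_0$ for which some centered $X\in(0,L/5)$ satisfies
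\begin{align}\label{O}
\beta>\beta_\star+1,\qquad X^\gamma\beta^3<1,\qquad\sigma<\frac1\beta,\qquad\sup_{|y-1|\ge1/16}v<e^{-3\beta}.
\end{align}
By \eqref{IFT} and the implicit function theorem, $\mathcal O$ is relatively open. Now let $\tilde u\ge0$ be radial and continuous with mass $M$, and let $\mu$ be small. Choose a continuous probability density $\varphi$, supported in $(\frac{15}{16},\frac{17}{16})$, with mean $1$ and variance less than $1/\beta$. Put
\[
u_0=\frac\mu X\varphi\Big(\frac sX\Big)+a\Big(1-\chi\Big(\frac s{2X}\Big)\Big)\tilde u,
\]
where $a$ is fixed by the mass constraint. For sufficiently small $X$ we have $\theta(0)>0$ and \eqref{O}, as well as $\|u_0-\tilde u\|_{L^1(\Omega)}\le C\mu$. So $\mathcal O$ is nonempty and $L^1$-dense.

Fix $u_0\in\mathcal O$. By \eqref{IFT}, the centered value continues to a function $X(t)$, which is smooth for $t>0$. Let $[0,t^*)\subset[0,T)$ be the maximal interval on which it exists and
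\begin{align}\label{boot}
X<\frac L5,\qquad\beta>\beta_\star,\qquad X^\gamma\beta^3<1,\qquad\sup_{|y-1|\ge1/4}v<\beta^{-9}.
\end{align}
On this interval define
\[
\tau:=\int_0^t\frac\mu{2X}\,dt'\in[0,\tau^*),\qquad\lambda:=-\frac{X_\tau}X,\qquad\alpha:=\frac{\beta_\tau}\beta,\qquad\eps:=\frac{2\vt X^\gamma}\mu.
\]
Then \eqref{U} and \eqref{en} turn into
\begin{gather}
v_\tau=\eps(y^{1+\gamma}v_y)_y+\big((2V-\lambda y)v\big)_y+\alpha v,\label{v}\\
\eps\beta=\gamma\int_0^\infty V^2y^{-1-\gamma}dy+\frac{2e_0}{\gamma\kappa m}X^\gamma\beta^2.\label{epsbeta}
\end{gather}

\begin{lem}\label{L:mod}
On $(0,\tau^*)$ we have
\begin{gather}
\lambda=1+O(\beta^{-1}),\quad\alpha=O(h),\quad\sigma=O(\beta^{-1}),\quad\eps\beta=1+O(\beta^{-1/2}),\label{mod}\\
|V-\mathbf 1_{\{y>1\}}|\le\frac\sigma{(y-1)^2}\qquad\text{for }y\in[0,3]\setminus\{1\}.\label{cheb}
\end{gather}
The functions $X$ and $X^\gamma\beta^3$ decrease, $t^*$ is finite, and
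\begin{align}\label{almost}
\beta(\tau)\ge\beta(\tau_1)-1\qquad\text{for }0\le\tau_1\le\tau<\tau^*.
\end{align}
\end{lem}

\begin{proof}
Estimate \eqref{cheb} is Chebyshev's inequality. By \eqref{boot} and $U\le m$, we have $V\le\beta^{-9}y$ for $y\le\frac34$, and $|V-1|\le C\min\{\beta^{-9}y,\beta\}$ for $y\ge\frac54$. These two ranges contribute at most $C\beta^{2-9\gamma}\le C/\beta$ to $\int|V^2-\mathbf 1_{\{y>1\}}|y^{-1-\gamma}dy$. The remaining range contributes $O(\sqrt\sigma)$, by \eqref{cheb} and $0\le V\le1$. Hence \eqref{epsbeta} gives
\begin{align}\label{eb2}
\eps\beta=1+O(\beta^{-1}+\sqrt\sigma).
\end{align}
Since $\sigma\le9$, it follows that $\eps=O(\beta^{-1})$.

For smooth $\varphi$ supported in $[0,4]$, equation \eqref{v} implies
\[
\frac d{d\tau}\int\varphi v\,dy=\int\big[\eps(y^{1+\gamma}\varphi')'-(2V-\lambda y)\varphi'+\alpha\varphi\big]v\,dy.
\]
Take $\varphi=\chi$ and $\varphi=(y-1)\chi$. The integrals $\int_0^32Vv$ and $\int_0^3yv$ both equal $1+O(h)$, so we find
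\[
\alpha=O\big((1+|\lambda|)h\big),\qquad\lambda-1=O\big(\eps+(1+|\lambda|)h\big).
\]
As $h<\beta^{-9}$, the first two claims in \eqref{mod} follow. Next take $\varphi=(y-1)^2\chi$. Writing $(2V-1)v=(V^2-V)_y$ and integrating by parts, we obtain
\[
\sigma_\tau=-2\int_0^3(2V-y)(y-1)v\,dy+O(\beta^{-1})=2\sigma-2\int_0^3V(1-V)\,dy+O(\beta^{-1}).
\]
On $[0,3]$, $V$ is the distribution function of the probability measure $d\pi=\chi v\,dy$, whose mean is $1$. By Jensen's inequality and \eqref{boot},
\[
2\int_0^3V(1-V)\,dy+O(h)=\iint|y-y'|\,d\pi(y)d\pi(y')\ge\int|y-1|\,d\pi\ge4\sigma-C\beta^{-9}.
\]
Thus $(\beta\sigma)_\tau\le-\beta\sigma+C$. With \eqref{O} this yields $\sigma\le C/\beta$, and \eqref{eb2} completes the proof of \eqref{mod}.

The monotonicity of $X$ and $X^\gamma\beta^3$ follows from \eqref{mod}. Let the subscript $1$ denote values at $\tau_1$. Since $(\ln(X/\mu))_\tau=\alpha-\lambda\le-\frac12$, we have $t^*-t_1\le4X_1/\mu_1$. By \eqref{boot}, $U(s,t_1)\le\mu_1+\mu_1\beta_1^{-9}s/X_1$. For $t\in[t_1,t^*)$, \eqref{aff} therefore gives
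\[
\mu(t)\le U(4X(t),t)\le\mu_1\frac{1+4\beta_1^{-9}}{1-4\beta_1^{-9}},
\]
which implies \eqref{almost}.
\end{proof}

\subsection{Exponential tails}
We use the local boundedness estimate for linear parabolic equations (see \cite[Ch.~III, \S8]{LSU} and \cite[Ch.~VI]{Li}) in the following form. Let $f\ge0$ be a classical solution of $f_t=(af_x+bf)_x+cf$ in $(-1,1)\times(-t_0,0]$, continuous up to $t=-t_0$, where $0<t_0\le1$, $N^{-1}\le a\le N$ and $|b|,|c|\le N$. Then
\[
f(0,0)\le C(N)\Big(\sup_t\int_{-1}^1f(x,t)\,dx+\sup_xf(x,-t_0)\Big),
\]
and the last term can be omitted if $t_0=1$.

We apply this to \eqref{v} around a point $(y_1,\tau_1)$ with $|y_1-1|\le\frac14$, in the variables $\beta(\tau_1)(y-y_1)$ and $\beta(\tau_1)(\tau-\tau_1)$. By \eqref{mod}, the constant $N$ is uniform. Since $\int_0^3v\le1$, we get
\begin{align}\label{crude}
v\le C\big(\beta+\max v(\cdot,0)\big)\qquad\text{for }|y-1|\le\tfrac14.
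\end{align}
Let $\eta\in(0,\frac18]$. Using $\sigma\le C/\beta$ and \eqref{O} instead, we get
\begin{align}\label{loc}
v\le C\eta^{-2}\qquad\text{for }\eta\le|y-1|\le\tfrac14,
\end{align}
provided that $\beta\ge2/\eta$ and that either $\eta=\frac18$ or $\tau\ge1$.

The drift $2V-\lambda y$ is close to $b(y):=2\cdot\mathbf 1_{\{y>1\}}-y$. Choose a smooth function $\rho_\eta$ with values in $[0,1]$, supported in $[\eta,2-\eta]$ and equal to $1$ on $[2\eta,2-2\eta]$. On $\{|y-1|\ge\eta\}$ define $\psi$ and $\Phi_\eta\ge0$ by
\[
\psi:=(1-\eta)\rho_\eta b,\qquad\Phi_\eta'=y^{-1-\gamma}\psi,\qquad\Phi_\eta(1\pm\eta)=0.
\]
The function $\Phi_\eta$ is constant near $0$ and on $[2,\infty)$. As $\eta\to0$,
\begin{align}\label{B}
\Phi_\eta(2)\to B:=\int_1^2(2-y)y^{-1-\gamma}dy=\frac{b_n}\gamma.
\end{align}

\begin{lem}\label{L:tail}
For each $\eta\in(0,\frac18]$ there is $\beta_\eta\ge2/\eta$ with the following property. Suppose that $\beta\ge\beta_\eta$ and \eqref{loc} hold on $[\tau_1,\tau^*)$, and that $v\le Ae^{-\beta\Phi_\eta}$ for $\tau=\tau_1$ and $|y-1|\ge\eta$. Then
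\[
v\le\big(C\eta^{-2}+Ae^{-(\tau-\tau_1)/4}\big)e^{-\beta\Phi_\eta}\qquad\text{for }|y-1|\ge\eta,\ \tau\in[\tau_1,\tau^*).
\]
\end{lem}

\begin{proof}
By \eqref{v} we have $\cP v=0$, where
\[
\cP F:=F_\tau-\eps(y^{1+\gamma}F_y)_y-(2V-\lambda y)F_y-(2v-\lambda+\alpha)F.
\]
For $F=e^{-\beta\Phi_\eta}$ we compute
\[
\frac{\cP F}F=\lambda-\alpha-\alpha\beta\Phi_\eta-2v+\eps\beta\psi'+\beta y^{-1-\gamma}\psi\,(2V-\lambda y-\eps\beta\psi).
\]
Where $\psi\neq0$, the function $b-\psi$ has the sign of $\psi$, and $|b-\psi|\ge\eta^2$. By Lemma~\ref{L:mod}, $2V-\lambda y-\eps\beta\psi=b-\psi+O(\eta^{-2}\beta^{-1/2})$ at these points. If $\beta_\eta$ is large, we obtain
\[
\frac{\cP F}F\ge\frac34-2v-2|\psi'|+\frac{\beta\eta^2}8|\psi|.
\]
The function $\psi'$ vanishes at the zeros of $\psi$, so $2|\psi'|\le\frac14+C_\eta|\psi|$ by compactness. Since $|\psi|\ge\frac12$ for $\eta\le|y-1|\le\frac14$, \eqref{boot} and \eqref{loc} give $2v\le\frac14+C_\eta|\psi|$. Hence $\cP F\ge F/4$ for large $\beta_\eta$, and the asserted bound is a supersolution.

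This supersolution dominates $v$ for $\tau=\tau_1$, and for $y=1\pm\eta$ by \eqref{loc}. At $s=L$ the no-flux condition gives $v_y<0=F_y$. In the variable $x\in\Omega$, the operator $\cP$ is uniformly parabolic with bounded coefficients on compact time intervals, and $F$ is smooth at the origin. The maximum principle in the ball $\{y\le1-\eta\}$ and in the annulus $\{y\ge1+\eta\}$ finishes the proof.
\end{proof}

\begin{lem}\label{L:close}
We have $t^*=T<\infty$ and $\tau^*=\infty$, and $\beta(\tau)\to\infty$ as $\tau\to\infty$.
\end{lem}

\begin{proof}
We have $\Phi_{1/8}\le3$, and $\Phi_{1/8}\ge c>0$ for $|y-1|\ge\frac14$. Let $\beta_\star\ge\beta_{1/8}$. By \eqref{O}, Lemma~\ref{L:tail} applies with $\eta=\frac18$, $\tau_1=0$ and $A=1$. For large $\beta_\star$ it yields
\begin{align}\label{impr}
v\le Ce^{-c\beta}\le\tfrac12\beta^{-9}\qquad\text{for }|y-1|\ge\tfrac14.
\end{align}
Suppose that $t^*<T$. Then $\mu/X\le4\|u\|_{L^\infty}$ is bounded, so $\tau^*<\infty$. By \eqref{mod}, $X$ and $\mu$ have positive limits at $t^*$. By Lemma~\ref{L:mod}, \eqref{O} and \eqref{impr}, all inequalities in \eqref{boot} remain strict at $t^*$. Then \eqref{IFT} allows us to continue beyond $t^*$, a contradiction. So $T=t^*<\infty$.

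If $\tau^*$ were finite, then $u$ would be bounded by \eqref{mod}, \eqref{crude} and \eqref{impr}, contrary to Proposition~\ref{local}. Hence $\tau^*=\infty$ and $X\to0$. Lemma~\ref{L:Dirac} now gives $\mu\le U(4X,t)\to0$.
\end{proof}

\subsection{The evaporation law}

\begin{lem}\label{L:rate}
We have $\beta(\tau)\sim B^{-1}\ln\tau$ as $\tau\to\infty$.
\end{lem}

\begin{proof}
\emph{Upper bound.} Let $0<B'<B$, and choose $\eta$ with $\Phi_\eta(2)>B'$. Since $\beta\to\infty$, Lemma~\ref{L:tail} applies with some large $\tau_1$ and $A$. Hence $h\le C_\eta e^{-\beta\Phi_\eta(2)}$ for large $\tau$, and $\beta_\tau\le C\beta h\le e^{-B'\beta}$ by \eqref{mod}. It follows that $\limsup\beta/\ln\tau\le1/B'$.

\emph{Lower bound.} Fix $\eta\in(0,\frac18]$. For large $j\in\mathbb N$, let $\tau_j$ be the first time at which $\beta=j$. By \eqref{almost}, $|\beta-j|\le1$ on $[\tau_j,\tau_{j+1}]$. On this interval $W:=U/\mu(\tau_j)=jV/\beta$ solves
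\[
\mathcal QW:=W_\tau-\eps y^{1+\gamma}W_{yy}-(2V-\lambda y)W_y=0.
\]
By \eqref{boot} and \eqref{mod},
\begin{align}\label{drift}
V\le1+\beta^{-9}y,\qquad2V-\lambda y\le2-(1-C/j)y,\qquad\eps j=1+O(j^{-1/2}).
\end{align}
For $y\ge1-\eta$ set
\[
\Gamma(y):=\int_{1-\eta}^y(2+\eta-x)_+x^{-1-\gamma}dx,\qquad F(y):=\int_{1-\eta}^ye^{-j\Gamma(x)}dx,
\]
and let $B_\eta:=\Gamma(\infty)$ and $\delta:=\eta e^{-jB_\eta}$. For large $j$, \eqref{drift} gives
\[
\mathcal QF=\big(\eps j(2+\eta-y)_+-2V+\lambda y\big)F'\ge\frac\eta2F'\ge\frac\delta2.
\]
Let $\rho:=e^{-(\tau-\tau_j)/2}$. Since $2V-\lambda y\le2-y/2$, we also have $\mathcal Q(\rho\,(y-4))\ge0$. Hence
\[
Z:=5-\frac\delta2(\tau-\tau_j)+\rho\,(y-4)+F(y)
\]
satisfies $\mathcal QZ\ge0$.

Suppose that $\tau':=\tau_j+9/\delta\le\tau_{j+1}$. The concave function $5-4\rho-\frac\delta2(\tau-\tau_j)$ is at least $\frac14$ at both ends of $[\tau_j,\tau']$ if $j$ is large. So $Z\ge\frac14+\rho y$ on this interval. We check the parabolic boundary, for large $j$:
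\begin{itemize}
\item at $\tau=\tau_j$ we have $Z\ge1+y\ge W$;
\item at $y=1-\eta$ we have $W\le C/(j\eta^2)\le\frac14$ by \eqref{cheb};
\item at $y=L/X$, since $X\le\rho X(\tau_j)$, we have $Z\ge L/X(\tau_j)\ge Lj^3\ge j/(\gamma\kappa)=W$.
\end{itemize}
Lemma~\ref{L:comp} therefore yields
\[
\frac j{j+1}\le W(4,\tau')\le Z(4,\tau')=\frac12+F(4).
\]
This is false for large $j$, because $F(4)\to0$ as $j\to\infty$.

Thus $\tau_{j+1}-\tau_j\le9\eta^{-1}e^{jB_\eta}$ for large $j$, and $\tau_{j+1}=O(e^{jB_\eta})$. As $\beta\ge j-1$ on $[\tau_j,\tau_{j+1}]$, we obtain $\liminf\beta/\ln\tau\ge1/B_\eta$. Finally, $B_\eta\to B$ as $\eta\to0$.
\end{proof}

\noindent\emph{\textbf{Proof of Theorem \ref{T4}.}}
Let $u_0\in\mathcal O$. By Lemma~\ref{L:close}, $T<\infty$. Since $(\ln(X/\mu))_\tau\to-1$,
\[
T-t=\int_\tau^\infty\frac{2X}\mu\,d\tau'\sim\frac{2X}\mu\qquad\text{and}\qquad\tau\sim\ln\frac1{T-t}.
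\]
Put $R:=(nX)^{1/n}$. Lemma~\ref{L:rate} and \eqref{B} give
\[
\mu=\frac{\gamma\kappa m}\beta\sim\frac{b_n\kappa m}{\ln\ln\frac1{T-t}},\qquad R^n\sim\frac n2\,\mu\,(T-t).
\]
By \eqref{boot} and \eqref{cheb}, $V\to\mathbf 1_{\{y>1\}}$ for each fixed $y\ne1$. This proves \eqref{shell}. From $\eps\beta\to1$ we obtain
\[
\theta=\frac{\eps\mu}{2n^{1+\gamma}X^\gamma}\sim\frac{\mu^2}{2(n-2)\kappa m\,R^{n-2}},
\]
which is \eqref{law}. By \eqref{law}, $\vt^{1/\gamma}$ is not integrable near $T$. Lemma~\ref{L:prod} then shows that $\cS(t)\to\infty$. \qed

\end{document}
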